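\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\YD}{{}^H_H\mathcal{YD}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oH}{\overline{H}}

\title{Hopf Algebras with Triangular Decomposition over an Arbitrary Base\\[4pt]
\large Classification and a Converse to the Double Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the bialgebras with triangular decomposition introduced by Laugwitz, over any Hopf algebra and any field, with no separability, indecomposability or non-degeneracy assumption. They are parametrized by two Yetter--Drinfeld modules that centralize each other, one morphism of Yetter--Drinfeld modules, and two pre-Nichols ideals stable under explicit operators. A single extension class decides whether such a Hopf algebra is an asymmetric braided Drinfeld double, and this class always vanishes over a group. Over a group we also prove that the braiding is necessarily of diagonal type. Indecomposable examples can have non-abelian groups, and we determine which groups occur as direct factors of these.
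\end{abstract}

\section{Introduction}

\subsection{Which Hopf Algebras Have a Triangular Decomposition?}

A quantized enveloping algebra factors into a positive part, a Cartan part and a negative part. Laugwitz \cite{Lau} proposed to turn this into an axiom. He considers graded bialgebras of the form
\[
A=T(V)/I\ot H\ot T(V^*)/I^*,\qquad [V^*,V]\subseteq H,
\]
in which the Hopf algebra $H$ and the two Borel parts are sub-bialgebras. His main theorem \cite[\S4.2]{Lau} treats the case where $H=kG$ is a group algebra, $A$ is indecomposable, and $A$ is \emph{weakly separable}, meaning that the homogeneous components of $V$ and $V^*$ are one-dimensional. It shows that the commutators are those of a multiparameter quantum group,
\begin{equation}\label{multi}
[f_i,v_j]=\gamma_{ij}(k_j-l_i).
\end{equation}
If moreover the characters of $G$ on the $v_i$ are distinct and all $\gamma_{ii}\neq0$, then $A$ is an \emph{asymmetric braided Drinfeld double} \cite[\S4.3]{Lau}. Other base Hopf algebras are proposed as a problem in \cite[\S5.4]{Lau}.

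Most related work constructs examples. Majid's double bosonization \cite{Maj} and Sommerh\"auser's second construction \cite{Som} start from a pairing; see \cite{Vay} for a survey. Masuoka \cite[Theorem 3.10]{Mas} builds such Hopf algebras, as cocycle deformations, from arbitrary pre-Nichols algebras of mutually centralizing Yetter--Drinfeld modules and an invariant bilinear form. Sommerh\"auser's first construction \cite{Som} describes general triangular decompositions by auxiliary maps subject to a list of compatibility equations. The underlying algebras are the braided doubles of Bazlov and Berenstein \cite{BB}.

\subsection{Results}

We remove all the hypotheses from the two theorems of \cite{Lau}. We work in a slightly larger class, the \emph{triangular bialgebras} of Definition~\ref{deftri}, in which $V$ may have infinite dimension and $V^*$ is replaced by an unrelated module $W$. The bialgebras of \cite{Lau} are those with $\dim V<\infty$ and $W\cong V^*$. We call these \emph{paired}.

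Theorem~\ref{thmclass} classifies the triangular bialgebras over any $H$ up to isomorphism, free or not. Theorem~\ref{thmdouble} attaches to each of them an extension class of Yetter--Drinfeld modules, which vanishes exactly for the asymmetric braided Drinfeld doubles. It also shows that \emph{every triangular bialgebra over $H$ is a double if and only if $H$ has an ad-invariant integral}. Group algebras have such an integral in every characteristic, which gives the classification over groups (Theorem~\ref{thmgroup}).

Without weak separability one might expect new braidings to appear over a group, such as those of the Jordan plane or the Fomin--Kirillov algebras. Theorem~\ref{thmrigid} shows that they do not: \emph{in the paired case the braiding is always diagonal}. If $A$ is indecomposable, then $G'$ is finite and central, and $A$ is a central extension of a Hopf algebra with the relations \eqref{multi} over $G/G'$. Corollary~\ref{corgroups} shows that this restriction on $G$ is sharp up to a finite abelian direct factor. In Section~\ref{secex} we deduce a characterization of multiparameter quantum groups in which commutativity of $G$ and separability are conclusions.

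The assumptions are distributed as follows.
\begin{itemize}
\item Section~\ref{secH}: any field, any Hopf algebra $H$, any triangular bialgebra.
\item Section~\ref{secG}: $H=kG$ for any group $G$; from Section~\ref{secrigid} on, $A$ is paired.
\item Section~\ref{secchar}: in addition, $k$ is algebraically closed of characteristic zero.
\end{itemize}

The use of one left and one right Yetter--Drinfeld module goes back to \cite{Som}, and the centralizing condition (D1) below is familiar from \cite{Som,Mas,Lau}. The existence of the doubles for arbitrary pre-Nichols algebras is due to Masuoka. Our contribution is the converse, the treatment of the Hopf algebras that are not doubles, and the rigidity over groups. Pre-Nichols ideals enter the classification as data, and we do not list them. This cannot be avoided, since all of them occur.

\subsection{Notations and Conventions}

The field $k$ is arbitrary. The Hopf algebra $H$ has a bijective antipode $S$, and $\oH=\ker\varepsilon$. We use Sweedler's notation. Left and right Yetter--Drinfeld modules (YD-modules) $V$ and $W$ satisfy
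\[
\delta(h\lact v)=h_{(1)}v_{(-1)}S(h_{(3)})\ot h_{(2)}\lact v_{(0)},\qquad
\delta(f\ract h)=f_{(0)}\ract h_{(2)}\ot S(h_{(1)})f_{(1)}h_{(3)}.
\]
The dual of a left module $V$ is a right module by $\langle f\ract h,v\rangle=\langle f,h\lact v\rangle$. Brackets are ordinary commutators, and $G'$ is the commutator subgroup of $G$.

\section{Background}

\subsection{Bosonization and Pre-Nichols Algebras}\label{secbos}

The bosonizations $T(V)\#H$ and $H\#T(W)$ are the Hopf algebras determined by
\begin{align}
hv&=(h_{(1)}\lact v)h_{(2)},& fh&=h_{(1)}(f\ract h_{(2)}),\label{bos}\\
\Delta(v)&=v\ot1+v_{(-1)}\ot v_{(0)},&\Delta(f)&=1\ot f+f_{(0)}\ot f_{(1)}.\label{cop}
\end{align}
A \emph{pre-Nichols ideal} of $T(V)$ is a graded ideal $I\subseteq T^{\geq2}(V)$ which is a YD-submodule and a coideal for the braided coproduct. The quotient $T(V)/I$ is a \emph{pre-Nichols algebra} \cite{Mas}. The largest such ideal defines the Nichols algebra $\cB(V)$.

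For $x=v_1\cdots v_n$ put $p_i=v_1\cdots v_{i-1}$ and $s_i=v_{i+1}\cdots v_n$. Two components of the braided coproduct are
\begin{equation}\label{comp}
\Delta_{n-1,1}(x)=\sum_i p_i\,(v_{i(-1)}\lact s_i)\ot v_{i(0)},\qquad
\Delta_{1,n-1}(x)=\sum_i p_{i(-1)}\lact v_i\ot p_{i(0)}s_i .
\end{equation}
For a pre-Nichols ideal $I$ they map $I_n$ into $I_{n-1}\ot V$ and $V\ot I_{n-1}$, respectively.

Let $B=\bigoplus_{n\ge0}B_n$ be a graded bialgebra generated by $B_0=H$ and $B_1$, with projection $\pi\colon B\to H$. By Radford's theorem \cite{Rad}, $B=R\#H$, where $R=\{x\mid(\id\ot\pi)\Delta(x)=x\ot1\}$. The space $V=R_1$ is a left YD-module, isomorphic as a module to $B_1/B_1\oH$. Since $B_n=V^nH$, the algebra $R$ is a pre-Nichols algebra of $V$. In the same way, the coinvariants on the other side give $B=H\#R'$ for a pre-Nichols algebra $R'$ of a right YD-module.

\subsection{Nichols Algebras of Diagonal Type}

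The following results are needed only in Section~\ref{secchar}. Let $k$ be algebraically closed of characteristic zero, and let $U$ be a finite-dimensional braided vector space with $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$. The braiding is \emph{generic} if no $q_{ii}$ is a root of unity.
\begin{enumerate}
\item[(N1)] If $\cB(U)$ has finite Gelfand--Kirillov (GK) dimension and $q_{ii}$ is not a root of unity, then for each $j\neq i$ we have $q_{ij}q_{ji}=q_{ii}^{-m}$ for some $m\geq0$. See \cite[Lemma 19]{Ros} and \cite[Lemma 2.1, Theorem 2.11]{AS}.
\item[(N2)] For a generic braiding, $\cB(U)$ has finite GK-dimension if and only if the braiding is twist equivalent to one of Drinfeld--Jimbo type with finite Cartan matrix $(a_{ij})$ \cite[Lemma 1.2]{AA}. In that case $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$, the quantum Serre elements $\operatorname{ad}_c(x_i)^{1-a_{ij}}(x_j)$, $i\neq j$, are primitive in $T(U)$, and they generate the Nichols ideal \cite[Lemma 2.1, Proposition 2.2, Theorem 2.9]{AS}.
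\item[(N3)] A finite-dimensional pre-Nichols algebra over a finite abelian group is a Nichols algebra \cite[Theorem 4.13]{Ang}.
\end{enumerate}

\section{Triangular Decompositions over a Hopf Algebra}\label{secH}

\subsection{Definitions}

\begin{definition}\label{deftri}
A \emph{triangular bialgebra} over $H$ is a $\mathbb Z$-graded bialgebra $A$ with graded sub-bialgebras $B^\pm=\bigoplus_{n\geq0}B^\pm_n$, where $B^\pm_n\subseteq A_{\pm n}$, such that
\begin{enumerate}
\item[(T1)] $B_0^+=B_0^-=H$;
\item[(T2)] $B^\pm$ is generated by $H$ and $B^\pm_1$;
\item[(T3)] multiplication $B^+\ot_HB^-\to A$ is bijective.
\end{enumerate}
Isomorphisms are required to be graded, to fix $H$ pointwise and to preserve $B^\pm$.
\end{definition}

By Section~\ref{secbos}, we have canonically
\[
B^+=R^+\#H,\quad R^+=T(V)/I,\qquad B^-=H\#R^-,\quad R^-=T(W)/J,
\]
for a left YD-module $V$, a right YD-module $W$, and pre-Nichols ideals $I$, $J$. Thus $A=R^+\ot H\ot R^-$ as a vector space. We call $A$ \emph{paired} if $\dim V<\infty$ and $W\cong V^*$ as right $H$-modules.

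A bialgebra with triangular decomposition in the sense of \cite[\S3.1]{Lau} satisfies (T1)--(T3). Its given spaces of generators need not be our $V$ and $W$, but they are isomorphic as modules to $B_1^+/B_1^+\oH\cong V$ and $B_1^-/\oH B_1^-\cong W$. Hence it is paired.

Replacing $A$ by $A^{\mathrm{op,cop}}$ and negating degrees exchanges the roles of $V$ and $W$. We refer to this as \emph{symmetry}, and use it to prove statements on one side only.

\begin{definition}
A \emph{triangular datum} $(V,W,\beta)$ over $H$ consists of a left YD-module $V$, a right YD-module $W$ and a bilinear map $\beta\colon W\times V\to H$ such that, for all $f\in W$, $v\in V$, $h\in H$,
\begin{align}
f_{(0)}\ract v_{(-1)}\ot f_{(1)}\lact v_{(0)}&=f\ot v,\tag{D1}\\
h_{(1)}\beta(f\ract h_{(2)},v)&=\beta(f,h_{(1)}\lact v)h_{(2)},\tag{D2}\\
\Delta\beta(f,v)&=v_{(-1)}\ot\beta(f,v_{(0)})+\beta(f_{(0)},v)\ot f_{(1)}.\tag{D3}
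\end{align}
\end{definition}

Applying $\varepsilon\ot\varepsilon$ to (D3) gives $\varepsilon\beta=0$. Lemma~\ref{lemb} will describe all solutions of (D2) and (D3). Definition~\ref{deftri} imposes no commutator relation, because one is forced.

\begin{proposition}\label{propcomm}
In a triangular bialgebra $[W,V]\subseteq H$, and $\beta(f,v)=[f,v]$ defines a triangular datum.
\end{proposition}

\begin{proof}
Put $A_{m,n}=B^+_mB^-_n=R_m^+HR_n^-$. By (T3), $A=\bigoplus A_{m,n}$, and this is a coalgebra bigrading since $\Delta$ is multiplicative. For $x\in R^+_n$ and $y\in R^-_n$, the component of $\Delta(xhy)$ in $A_{n,0}\ot A_{0,n}$ is $xh_{(1)}\ot h_{(2)}y$. So this component of $\Delta$ is injective on $A_{n,n}$.

Expanding with \eqref{cop} gives
\begin{equation}\label{deltacomm}
\Delta[f,v]=v_{(-1)}\ot[f,v_{(0)}]+[f_{(0)},v]\ot f_{(1)}
+\big(f_{(0)}v_{(-1)}\ot f_{(1)}v_{(0)}-v_{(-1)}f_{(0)}\ot v_{(0)}f_{(1)}\big).
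\end{equation}
The first two terms lie in $A_0\ot A_0$ and the bracket lies in $A_{-1}\ot A_1$. There is no component in $A_n\ot A_{-n}$ for $n\geq1$. Since $[f,v]\in A_0=\bigoplus_nA_{n,n}$, the injectivity just proved gives $[f,v]\in A_{0,0}=H$.

Now the left side of \eqref{deltacomm} lies in $H\ot H$. Hence (D3) holds and the bracket vanishes. Let $\Theta(f\ot v)$ denote the left side of (D1). Using \eqref{bos} to identify $B_1^-\ot B_1^+$ with $H\ot W\ot V\ot H$, the bracket equals
\begin{equation}\label{theta}
v_{(-1)}\ot(\Theta-\id)(f_{(0)}\ot v_{(0)})\ot f_{(1)}.
\end{equation}
Applying the counit to the outer factors gives (D1). Finally,
\begin{equation}\label{overlap}
\begin{aligned}
(fh)v&=(h_{(1)}\lact v)h_{(2)}(f\ract h_{(3)})+h_{(1)}\beta(f\ract h_{(2)},v),\\
f(hv)&=(h_{(1)}\lact v)h_{(2)}(f\ract h_{(3)})+\beta(f,h_{(1)}\lact v)h_{(2)},
\end{aligned}
\end{equation}
and comparing these gives (D2).
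\end{proof}

\subsection{The Free Case}

Given a triangular datum, let $U=U(V,W,\beta)$ be the algebra generated by $V$, $W$ and the algebra $H$, subject to \eqref{bos} and $[f,v]=\beta(f,v)$.

\begin{proposition}\label{propfree}
Multiplication $T(V)\ot H\ot T(W)\to U$ is bijective, and \eqref{cop} makes $U$ a triangular bialgebra.
\end{proposition}

\begin{proof}
For $W=V^*$ the first claim is \cite[Theorem 3.3]{BB}. In general we apply the diamond lemma \cite{Ber}. As letters take bases of $V$, $\oH$ and $W$. Order words by length, and words of equal length lexicographically by the types of their letters, with $V<\oH<W$. The relations reduce the words $hh'$, $hv$, $fh$ and $fv$ to combinations of smaller words. The ambiguities are $hh'h''$, $hh'v$, $fhh'$ and $fhv$. The first three resolve by associativity in $H$ and the module axioms. The last resolves by \eqref{overlap} and (D2).

The formulas \eqref{cop} respect \eqref{bos} by the YD-conditions. They respect the commutator relation by \eqref{deltacomm}, \eqref{theta}, (D1) and (D3). The counit respects it because $\varepsilon\beta=0$. Coassociativity and the counit axiom hold on generators.
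\end{proof}

\subsection{Triangular Hopf Ideals}

For $f\in W$ and $v\in V$ define linear operators on $T(V)$ and $T(W)$, vanishing on $1$, by
\begin{align*}
\partial_f(v_1\cdots v_n)&=\sum_i v_1\cdots v_{i-1}\,\big(\beta(f,v_i)\lact(v_{i+1}\cdots v_n)\big),\\
\partial'_v(f_1\cdots f_n)&=\sum_i\big((f_1\cdots f_{i-1})\ract\beta(f_i,v)\big)\,f_{i+1}\cdots f_n .
\end{align*}

\begin{definition}
A pair $(I,J)$ of pre-Nichols ideals of $T(V)$ and $T(W)$ is \emph{admissible} if $\partial_fI\subseteq I$ and $\partial'_vJ\subseteq J$ for all $f\in W$ and $v\in V$.
\end{definition}

\begin{lemma}\label{lemideal}
For pre-Nichols ideals $I$ and $J$, the subspace $K=IHT(W)+T(V)HJ$ of $U$ is a coideal. It is an ideal if and only if $(I,J)$ is admissible.
\end{lemma}

\begin{proof}
The subspaces $IH$ and $HJ$ are coideals of the two bosonizations, and multiplication in $U$ is a coalgebra map. So $K$ is a coideal.

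Let $x=v_1\cdots v_n$. Then $[f,x]=\sum_ip_i\beta(f,v_i)s_i$. By \eqref{bos} and (D3),
\[
\beta(f,v_i)s_i=(v_{i(-1)}\lact s_i)\beta(f,v_{i(0)})+\big(\beta(f_{(0)},v_i)\lact s_i\big)f_{(1)} .
\]
In view of \eqref{comp}, this gives the following identity in $T(V)\ot H$:
\begin{equation}\label{fx}
[f,x]=\big(\id\ot\beta(f,-)\big)\Delta_{n-1,1}(x)+\partial_{f_{(0)}}(x)\ot f_{(1)}.
\end{equation}
By linearity it holds on $T^n(V)$. For $x\in I_n$ the first term lies in $IH$. Moreover $(\id\ot\varepsilon)[f,x]=\partial_f(x)$. Hence $[W,I]\subseteq IH$ if and only if $I$ is stable under all $\partial_f$.

If $K$ is an ideal, then $[W,I]\subseteq K\cap T(V)H=IH$. Conversely, suppose $[W,I]\subseteq IH$. Then the right ideal $IU=IHT(W)$ is stable under left multiplication by $V$, $H$ and $W$, so it is an ideal. The statements for $J$ follow by symmetry.
\end{proof}

For an admissible pair we write $U(V,W,\beta;I,J)=U/K$.

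\begin{theorem}\label{thmclass}
Let $H$ be any Hopf algebra with bijective antipode.
\begin{enumerate}
\item[(a)] For every triangular datum and every admissible pair, $U(V,W,\beta;I,J)$ is a triangular bialgebra on $T(V)/I\ot H\ot T(W)/J$. It is a Hopf algebra with bijective antipode.
\item[(b)] Every triangular bialgebra over $H$ is of this form. Two of them are isomorphic if and only if there are isomorphisms of the YD-modules $V$ and $W$ that match $\beta$, $I$ and $J$.
\item[(c)] Up to isomorphism, the bialgebras with triangular decomposition of \cite{Lau} are exactly the paired ones.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first statement follows from Proposition~\ref{propfree} and Lemma~\ref{lemideal}. Placing $A_{m,n}$ in degree $m+n$ makes $A=U/K$ a non-negatively graded coalgebra with degree zero part $H$. So its coradical lies in $H$. By \cite[Lemma 5.2.10]{Mon}, the identity is convolution invertible on both $A$ and $A^{\mathrm{cop}}$.

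(b) Given $A$, Proposition~\ref{propcomm} provides a datum and a surjective bialgebra map $U\to A$. By (T3) its kernel is $K$, so $(I,J)$ is admissible by Lemma~\ref{lemideal}. An isomorphism preserves the coinvariants $R^\pm$, and hence all the data. Conversely, isomorphic data give the same presentation. The data recovered from $U(V,W,\beta;I,J)$ are the given ones.

(c) One inclusion was noted after Definition~\ref{deftri}. If $W=V^*$, the presentation in (a) is that of a braided double, and the coproduct \eqref{cop} satisfies the axioms of \cite[\S3.1]{Lau}.
\end{proof}

\subsection{Asymmetric Braided Drinfeld Doubles}

Call a bilinear form $\gamma\colon W\times V\to k$ \emph{balanced} if $\gamma(f\ract h,v)=\gamma(f,h\lact v)$, and put
\begin{equation}\label{dgamma}
d\gamma(f,v)=v_{(-1)}\gamma(f,v_{(0)})-\gamma(f_{(0)},v)f_{(1)}.
\end{equation}

\begin{definition}
A triangular bialgebra is an \emph{asymmetric braided Drinfeld double}, or briefly a \emph{double}, if $\beta=d\gamma$ for a balanced form $\gamma$.
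\end{definition}

Up to left--right conventions, \eqref{dgamma} is the cross relation of \cite[\S3.4]{Lau}. We allow $\gamma$ to be degenerate, as is necessary in order to include $\beta=0$.

Let $W^\sharp$ be the left YD-module on $W$ with $h\lact f=f\ract S^{-1}(h)$ and coaction $f\mapsto S(f_{(1)})\ot f_{(0)}$. Put $X=V\ot W^\sharp$. In these terms (D1) says that the double braiding on $X$ is the identity.

The Hopf algebra $H$ is itself a left YD-module, with action $h\lact y=h_{(1)}yS(h_{(2)})$ and coaction $\Delta$. Give $\oH$ the same action and the coaction $y\mapsto\Delta(y)-y\ot1$. With $\rho(y)=y-\varepsilon(y)1$ we get an exact sequence in $\YD$,
\begin{equation}\label{univ}
0\longrightarrow k\longrightarrow H\stackrel{\rho}{\longrightarrow}\oH\longrightarrow0.
\end{equation}

\begin{lemma}\label{lemb}
The formula $b(v\ot f)=\beta(f_{(0)},v)S(f_{(1)})$ gives a linear bijection between the maps $\beta$ satisfying \textup{(D2)} and \textup{(D3)} and the morphisms $b\colon X\to\oH$ in $\YD$. The maps $d\gamma$ correspond exactly to the morphisms that lift along $\rho$.
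\end{lemma}

\begin{proof}
On arbitrary bilinear maps the formula is a bijection, with inverse $\beta(f,v)=b(v\ot f_{(0)})f_{(1)}$. If (D3) holds, then
\begin{align*}
\Delta b(v\ot f)&=v_{(-1)}S(f_{(2)})\ot\beta(f_{(0)},v_{(0)})S(f_{(1)})+\beta(f_{(0)},v)S(f_{(3)})\ot f_{(1)}S(f_{(2)})\\
&=v_{(-1)}S(f_{(1)})\ot b(v_{(0)}\ot f_{(0)})+b(v\ot f)\ot1.
\end{align*}
This says that $b$ is a comodule map into $\oH$. Conversely, taking this identity for $v\ot f_{(0)}$ and multiplying on the right by $f_{(1)}\ot f_{(2)}$ gives (D3).

Condition (D2) is equivalent to $\beta(f\ract h,v)=S(h_{(1)})\beta(f,h_{(2)}\lact v)h_{(3)}$. By the YD-condition for $W$, this is equivalent to
\[
b(v\ot f\ract h)=S(h_{(2)})\,b(h_{(3)}\lact v\ot f)\,S^2(h_{(1)}),
\]
that is, to $b(v\ot S(h)\lact f)=S(h_{(1)})\lact b(h_{(2)}\lact v\ot f)$. As $S$ is bijective, this is $H$-linearity of $b$. In the same way, a form $\gamma$ is balanced if and only if it is $H$-linear as a map $X\to k$.

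A comodule map $\phi\colon X\to H$ has the form $\phi(x)=x_{(-1)}\gamma(x_{(0)})$ with $\gamma=\varepsilon\phi$. By the YD-condition for $X$, it is $H$-linear if and only if $\gamma$ is. Finally,
\[
\rho\phi(v\ot f)=v_{(-1)}S(f_{(1)})\gamma(f_{(0)},v_{(0)})-\gamma(f,v)1,
\]
which is the map $b$ attached to $d\gamma$.
\end{proof}

The next lemma recovers the existence of the doubles, first proved in this generality by Masuoka \cite[Theorem 3.10]{Mas}.

\begin{lemma}\label{leminner}
If \textup{(D1)} holds and $\beta=d\gamma$, then every pair of pre-Nichols ideals is admissible.
\end{lemma}

\begin{proof}
By induction on length, (D1) extends to
$f_{(0)}\ract p_{(-1)}\ot f_{(1)}\lact p_{(0)}=f\ot p$ for all $p\in T(V)$. Since $\gamma$ is balanced, it follows that
\begin{align*}
\gamma(f_{(0)},p_{(-1)}\lact v)\,f_{(1)}\lact(p_{(0)}s)
&=\gamma(f_{(0)}\ract p_{(-1)},v)\,(f_{(1)}\lact p_{(0)})(f_{(2)}\lact s)\\
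&=\gamma(f_{(0)},v)\,p\,(f_{(1)}\lact s)
\end{align*}
for $p,s\in T(V)$. Insert \eqref{dgamma} into the definition of $\partial_f$ and compare with \eqref{comp}. On $T^n(V)$ we obtain
\[
\partial_f=\big(\id\ot\gamma(f,-)\big)\Delta_{n-1,1}-\big(\gamma(f_{(0)},-)\ot(f_{(1)}\lact-)\big)\Delta_{1,n-1}.
\]
Both terms map $I_n$ into $I_{n-1}$. The statement for $J$ follows by symmetry.
\end{proof}

For a triangular datum, let
\[
\omega(\beta)\in\operatorname{Ext}^1_{\YD}(V\ot W^\sharp,k)
\]
be the pullback of \eqref{univ} along $b$. Following \cite[Definition 2.7]{AMS}, an \emph{ad-invariant integral} is a linear form $\lambda$ on $H$ with
\[
\lambda(1)=1,\qquad h_{(1)}\lambda(h_{(2)})=\lambda(h)1,\qquad\lambda\big(h_{(1)}yS(h_{(2)})\big)=\varepsilon(h)\lambda(y).
\]
This is the same as a retraction of $k\to H$ in $\YD$; compare \cite{Ard}.

\begin{theorem}\label{thmdouble}
Let $A=U(V,W,\beta;I,J)$ be a triangular bialgebra over $H$.
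\begin{enumerate}
\item[(a)] $A$ is an asymmetric braided Drinfeld double if and only if $\omega(\beta)=0$.
\item[(b)] For fixed $V$ and $W$, the set of admissible pairs depends only on $\omega(\beta)$. If $\omega(\beta)=0$, it consists of all pairs of pre-Nichols ideals.
\item[(c)] All triangular bialgebras over $H$ are doubles if and only if $H$ has an ad-invariant integral.
\end{enumerate}
\end{theorem}

\begin{proof}
The pullback splits if and only if $b$ lifts along $\rho$, so (a) follows from Lemma~\ref{lemb}. The class $\omega(\beta)$ and the operators $\partial_f$, $\partial'_v$ depend linearly on $\beta$. So (b) follows from Lemmas~\ref{lemb} and~\ref{leminner}.

If $H$ has an ad-invariant integral, then \eqref{univ} splits, and so do all its pullbacks. For the converse take $V=\oH$, the trivial module $W=k$, and $b=\id$. Condition (D1) holds trivially, so Proposition~\ref{propfree} gives a triangular bialgebra. Its class is that of \eqref{univ}. If it is a double, then \eqref{univ} splits.
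\end{proof}

\begin{remark}
Ad-invariant integrals exist for all Hopf algebras that are semisimple and cosemisimple \cite[Theorem 2.27]{AMS}, and for all group algebras, where one takes $\lambda(g)=\delta_{g,1}$. The test object used for necessity in (c) is not paired in general, and we do not claim necessity within the paired class. There, (a) is the exact criterion.
\end{remark}

\section{Classification over a Group}\label{secG}

Let $H=kG$ for an arbitrary group $G$. Then $V=\bigoplus V_g$ and $W=\bigoplus W_h$, with $a\lact V_g=V_{aga^{-1}}$ and $W_h\ract a=W_{a^{-1}ha}$. The \emph{degrees} of $V$ are the elements $g$ with $V_g\ne0$, and likewise for $W$. Let $G_+$ and $G_-$ be the normal subgroups generated by the degrees of $V$ and of $W$, and put $N=G_+G_-$.

\subsection{The General Case}

\begin{theorem}\label{thmgroup}
The triangular bialgebras over $kG$ are classified by the isomorphism classes of the following data.
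\begin{enumerate}
\item[(i)] A left YD-module $V$ and a right YD-module $W$ such that, for all degrees $g$ of $V$ and $h$ of $W$, there is a scalar $\chi(g,h)\in k^\times$ with
\begin{equation}\label{chi}
f\ract g=\chi(g,h)f,\qquad h\lact v=\chi(g,h)^{-1}v\qquad(f\in W_h,\ v\in V_g).
\end{equation}
\item[(ii)] A balanced form $\gamma\colon W\times V\to k$ vanishing on $W_g\times V_g$ for all $g\in G$.
\item[(iii)] Arbitrary pre-Nichols ideals $I\subseteq T(V)$ and $J\subseteq T(W)$.
\end{enumerate}
The corresponding Hopf algebra $A$ is a pointed asymmetric braided Drinfeld double. For $v\in V_g$ and $f\in W_h$,
\begin{equation}\label{grouprel}
[f,v]=\gamma(f,v)(g-h),\qquad\Delta(v)=v\ot1+g\ot v,\qquad\Delta(f)=1\ot f+f\ot h.
\end{equation}
It is indecomposable if and only if $G=N$.
\end{theorem}

\begin{proof}
Condition (D1) reads $f\ract g\ot h\lact v=f\ot v$ for all $f\in W_h$ and $v\in V_g$, which is equivalent to \eqref{chi}. By Theorem~\ref{thmdouble}, $\beta=d\gamma$ and all pairs of pre-Nichols ideals are admissible. Formula \eqref{dgamma} becomes \eqref{grouprel}. So $\beta$ determines $\gamma$ on $W_h\times V_g$ for $g\neq h$. Replacing $\gamma$ by zero on all $W_g\times V_g$ keeps it balanced and does not change $\beta$. Theorem~\ref{thmclass} now gives the classification, and its proof shows that the coradical is $kG$.

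The coalgebra $A$ is the direct sum of the subcoalgebras $R^+\,kC\,R^-$, where $C$ runs over the cosets of $N$. Thus $A$ is decomposable if $N\neq G$. If $N=G$, the skew-primitive elements $av$ and $af$, for $a\in G$ and homogeneous $v$, $f$, link all grouplike elements. Then $A$ is indecomposable by \cite{Mon2}.
\end{proof}

The substitution $v\mapsto vg^{-1}$, $f\mapsto h^{-1}f$ converts \eqref{grouprel} to the normalization of the coproducts used in \cite[\S4.2]{Lau}.

\subsection{Rigidity in the Paired Case}\label{secrigid}

\begin{theorem}\label{thmrigid}
Let $A$ be a paired triangular bialgebra over $kG$.
\begin{enumerate}
\item[(a)] The group $N$ is finitely generated and acts diagonalizably on $V$ and $W$. The subgroup $N'$ acts trivially, is finite, and is central in $N$. The field $k$ contains a root of unity whose order is the exponent of $N'$.
\item[(b)] The algebras $R^\pm$ are pre-Nichols algebras over the abelian group $\Gamma=N/N'$. There are bases $v_i$ of $V$ and $f_i$ of $W$, of degrees $k_i,l_i\in\Gamma$, and characters $\lambda_i$ of $\Gamma$, such that
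\begin{equation}\label{diag}
a\lact v_i=\lambda_i(a)v_i,\qquad f_i\ract a=\lambda_i(a)f_i,\qquad\lambda_j(k_i)\lambda_i(l_j)=1
\end{equation}
for all $a\in N$. In particular, the braiding of $V$ is diagonal, with matrix $q_{ij}=\lambda_j(k_i)$.
\item[(c)] If $A$ is indecomposable, then $G'$ is central in $A$. The quotient of $A$ by the relations $z=1$, $z\in G'$, is the Hopf algebra on $R^+\ot k\Gamma\ot R^-$ with
\[
[f_i,v_j]=\gamma_{ij}(k_j-l_i),\qquad\gamma_{ij}=0\ \text{ unless }\lambda_i=\lambda_j .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) There are only finitely many degrees, so $N$ is finitely generated. By \eqref{chi}, each degree $h$ of $W$ preserves each $V_g$, so it commutes with each degree $g$ of $V$. Hence $G_+$ and $G_-$ commute. Again by \eqref{chi}, $G_-$ acts on each $V_g$ by a character, and $G_+$ acts on each $W_h$ by a character. Since $W\cong V^*$, the group $G_+$ acts diagonalizably on $V$ as well. The two actions commute, so $N$ acts diagonalizably on $V$, and hence on $W$. In particular $N'$ acts trivially. It therefore fixes every degree under conjugation, and so it is central in $N$.

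Consequently $N'$ is generated by the finitely many commutators $z=aga^{-1}g^{-1}$, where $a$ and $g$ are both degrees of $V$ or both degrees of $W$. By symmetry we consider the first case. We have $a^j\lact V_g=V_{z^jg}$, so $z$ has finite order $m$. The diagonalizable operator $a^m$ preserves $V_g$. Let $u\in V_g$ be an eigenvector of it, with eigenvalue $\mu$. The vectors $a^j\lact u$, $0\leq j<m$, have distinct degrees. So $a$ has minimal polynomial $t^m-\mu$ on their span. Since $a$ is diagonalizable, this polynomial has $m$ distinct roots in $k$, and thus $k$ contains a root of unity of order $m$. The abelian group $N'$ is therefore finite, and its exponent is the least common multiple of these numbers $m$.

(b) Push the gradings of $V$ and $W$ forward to $\Gamma$. As $N'$ acts trivially, this gives YD-modules over $\Gamma$ with the same braidings. Condition (D1) still holds, and $I$, $J$ are still pre-Nichols ideals. Each $\Gamma$-homogeneous component is $\Gamma$-stable, so it has a basis of common eigenvectors. Since $W\cong V^*$, the same characters occur in $V$ and $W$ with the same multiplicities, and we number the bases accordingly. The last identity in \eqref{diag} is (D1) for $f_j\ot v_i$.

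(c) Here $G=N$, so $G'$ commutes with $G$, $V$ and $W$. The quotient is thus $R^+\ot k\Gamma\ot R^-$, with the relations \eqref{grouprel} read in $k\Gamma$. The scalars $\gamma_{ij}=\gamma(f_i,v_j)$ vanish for $\lambda_i\neq\lambda_j$ because $\gamma$ is balanced.
\end{proof}

In particular, an indecomposable paired example over a torsion-free group has an abelian group and the relations \eqref{multi}, with no separability assumption.

\subsection{The Groups That Occur}\label{secconstr}

Let $K$ be a group and $V$ a finite-dimensional YD-module over $K$. Assume that the degrees of $V$ generate $K$ and that $K$ acts diagonalizably. Let $\Lambda$ be the group of characters of $K$ generated by those that occur in $V$, and put $G=K\times\Lambda$.

Let $\theta\in\Lambda$ act on $V_g$ by $\theta(g)^{-1}$. This commutes with the action of $K$, since $\theta$ is a class function. So $V$ becomes a YD-module over $G$. Let $W=V^*$ with the dual action, graded by
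\[
W_\theta=\{f\mid f\ract a=\theta(a)f\text{ for all }a\in K\}.
\]
Then $W$ is a right YD-module over $G$, and \eqref{chi} holds with $\chi(g,\theta)=\theta(g)$. Take $\gamma$ to be the evaluation pairing, and take any pre-Nichols ideals. The degrees generate $G$, so we obtain an indecomposable paired Hopf algebra over $kG$.

\begin{corollary}\label{corgroups}
For a group $K$ the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is a direct factor of the group of some indecomposable paired triangular bialgebra over a group algebra.
\item[(ii)] $K$ is finitely generated, $K'$ is finite and central, and $k$ contains a root of unity whose order is the exponent $e$ of $K'$.
\end{enumerate}
In \textup{(i)} the complementary factor can be chosen finite abelian, and $\gamma$ can be chosen perfect.
\end{corollary}

\begin{proof}
Theorem~\ref{thmrigid}(a) gives (i)$\Rightarrow$(ii). Assume (ii). Conjugacy classes in $K$ are finite, so $K$ has a finite generating set which is stable under conjugation and does not contain $1$. Let $V$ be the permutation module on this set, with its natural grading. Since $K'$ is central of exponent $e$, all $e$-th powers are central. So the action factors through a finite abelian group of exponent dividing $e$, and it is diagonalizable over $k$. The construction above applies, and $\Lambda$ is finite.
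\end{proof}

\begin{remark}
The extra factor is needed: the dihedral group $D$ of order $8$ does not occur by itself. If $D=G_+G_-$, then one of these commuting subgroups, say $G_+$, is non-abelian and hence equals $D$. Then $G_-\subseteq Z(D)=D'$ acts trivially, so $\chi=1$. Thus $G_+$ acts trivially on $W$ and on $V$, which makes it abelian, a contradiction.
\end{remark}

\section{Classes of Examples}\label{secex}

\subsection{Characterization of Multiparameter Quantum Groups}\label{secchar}

In this subsection $k$ is algebraically closed of characteristic zero, and $A$ is a paired triangular bialgebra over an arbitrary group $G$.

\begin{corollary}
If $\dim A<\infty$, then $A=\cB(V)\ot kG\ot\cB(W)$, and both Nichols algebras are of diagonal type. Their braidings therefore appear in Heckenberger's classification \cite{Hec}.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thmrigid}(b) with (N3) and symmetry.
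\end{proof}

The characterization in \cite[\S5.2]{Lau} assumes separability and a positive braiding. Those in \cite{AS,AA} assume a domain with an abelian group. None of these assumptions is needed here.

\begin{corollary}
Let $A$ be indecomposable with generic braiding $(q_{ij})$. Then $A$ has finite GK-dimension if and only if the following all hold:
\begin{enumerate}
\item[(i)] $G$ is abelian;
\item[(ii)] $(q_{ij})$ is twist equivalent to a braiding of Drinfeld--Jimbo type with finite Cartan matrix;
\item[(iii)] $I$ and $J$ are generated by the quantum Serre relations.
\end{enumerate}
In this case the $\lambda_i$ are distinct, and after rescaling $[f_i,v_j]=\delta_{ij}\gamma_i(k_i-l_i)$ with $\gamma_i\in\{0,1\}$.
\end{corollary}

\begin{proof}
Suppose that $A$ has finite GK-dimension. Then so does its subquotient $\cB(V)$, and (N2) gives (ii). In particular,
\begin{equation}\label{notsq}
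q_{ij}q_{ji}\neq q_{ii}^2\qquad(i\neq j).
\end{equation}
If $\lambda_i=\lambda_j$, then \eqref{diag} gives $q_{ij}=q_{ji}=q_{ii}$. So the $\lambda_i$ are distinct and the matrix $(\gamma_{ij})$ is diagonal.

Suppose that two degrees $a$, $g$ of $V$ do not commute. Let $u\in V_g$ be an eigenvector of $g$, with eigenvalue $q$. Then $a\lact u$ is independent of $u$. It has the same $\Gamma$-degree and the same eigenvalue, because $G'$ acts trivially. Hence there are $i\neq j$ with $k_i=k_j=gG'$ and $\lambda_i(g)=\lambda_j(g)=q$, which contradicts \eqref{notsq}. The same argument applies to $W$, since $\lambda_i(l_j)=q_{ij}^{-1}$. So $G_+$ and $G_-$ are abelian. They commute with each other, and (i) follows.

For (iii) we use the argument of \cite[Lemma 5.1]{AS}. Suppose that $y=\operatorname{ad}_c(v_i)^{1-a_{ij}}(v_j)$ is non-zero in $R^+$. Then $Y=kv_i\oplus ky$ is a YD-submodule consisting of primitive elements. Filter the subalgebra generated by $Y$ by word length. The associated graded algebra is a pre-Nichols algebra of $Y$, so $\cB(Y)$ has finite GK-dimension. But the product of the two off-diagonal braiding coefficients of $Y$ is $q_{ii}^{2-a_{ij}}$, contradicting (N1). Thus $I$ contains the Serre relations, and by (N2) it is generated by them. The same holds for $J$ by symmetry.

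Conversely, assume (i)--(iii). Then $R^\pm$ have finite GK-dimension by (N2). Let $\Sigma$ consist of $1$ and all $k_i^{\pm1}$, $l_i^{\pm1}$, and let $E=V+W+k\Sigma$. This space generates $A$, and the relations give $E^n\subseteq R^+_{\leq n}\,k\Sigma^n\,R^-_{\leq n}$. The dimension of the right side grows polynomially in $n$.
\end{proof}

\subsection{A Finite-Dimensional Example over a Non-Abelian Group}

\begin{example}
Let $k=\mathbb C$ and $D=\langle a,b\mid a^2=b^2=(ab)^4=1\rangle$, and put $z=(ab)^2$. Let $V$ have a basis $v_a,v_{az},v_b,v_{bz}$, indexed by the degrees. Let $a$ act by $-1$ on $v_a,v_{az}$ and exchange $v_b,v_{bz}$. Let $b$ act by $-1$ on $v_b,v_{bz}$ and exchange $v_a,v_{az}$.

In the eigenbasis $v_a\pm v_{az}$, $v_b\pm v_{bz}$ the braiding is of Cartan type $A_2\times A_2$ with $q_{ii}=-1$. So $\dim\cB(V)=\dim\cB(W)=64$. Such Nichols algebras over non-abelian groups are known from \cite{MS}; see also \cite{ALS}. Section~\ref{secconstr} gives an indecomposable paired Hopf algebra of dimension $2^{17}$ over $D\times(\mathbb Z/2)^2$, with
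\[
[f,v_g]=\langle f,v_g\rangle(g-\theta)\qquad(f\in W_\theta).
\]
None of the degrees $g$ is central. Hence the centrality of $k_j$ and $l_i$ stated in \cite[\S4.2]{Lau} is not necessary in general.
\end{example}

\subsection{Other Base Hopf Algebras}

Let $\operatorname{char}k=0$. The next two examples have $\omega(\beta)\neq0$.

\begin{example}
The algebra $U(\mathfrak{sl}_3)$ is triangular over the enveloping algebra of its Cartan subalgebra. The coactions are trivial, so $d\gamma=0$ for all $\gamma$, and it is not a double. For Chevalley generators, $\partial_{f_1}(e_1e_2-e_2e_1)=e_2$. So the Nichols ideal cannot occur in an admissible pair, and the admissibility condition is a real restriction.
\end{example}

\begin{example}
Let $H=k[x]$ with $x$ primitive. Let $H$ act trivially on $V=kv_1\oplus kv_2$ and $W=kf_1\oplus kf_2$. Let $v_1,f_1,f_2$ be coinvariant, and put $\delta(v_2)=1\ot v_2+x\ot v_1$. The relations
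\[
[f_1,v_1]=[f_2,v_2]=x,\qquad[f_1,v_2]=\tfrac12x^2,\qquad[f_2,v_1]=0
\]
satisfy (D1)--(D3). The resulting paired Hopf algebra is not a double, since $d\gamma(f_1,v_1)=0$ for every $\gamma$. It is not cocommutative, since $\Delta(v_2)=v_2\ot1+1\ot v_2+x\ot v_1$. So, contrary to the discussion in \cite[\S5.4]{Lau}, enveloping algebras are not the only examples over a polynomial ring.
\end{example}

Finally, generation in degree one, which is part of the definition in \cite{Lau}, cannot be dropped. Consider the Heisenberg Lie algebra with $[y,x]=z$, and give $x$, $y$, $z$ the degrees $1$, $-2$, $-1$. Its enveloping algebra satisfies (T1) and (T3) over $H=k$, with $B^+=k[x]$ and $B^-=k[y,z]$. These subalgebras do not commute, whereas by Theorem~\ref{thmgroup} the two parts of any triangular bialgebra over $k$ do.

\end{document}
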